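\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\N}{\mathbb{N}}

\begin{document}

\title[Shadowing Orbits of the Scattering Map]{Shadowing Orbits of the Scattering Map:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gidea, de la Llave and Seara that finite orbits of the scattering map of a normally hyperbolic invariant manifold are shadowed by true orbits, in any region where almost every point is recurrent for the inner dynamics.

The proof uses Brouwer's fixed point theorem and the invariant manifold theorem, which is already needed to define the scattering map. It involves no windows, no linearization and no estimates on iterated tangent planes, and it quotes no Lambda Lemma. It holds in every dimension.

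We also recover the other two main results of those authors: shadowing along curves in nearly integrable systems, and shadowing of infinite pseudo-orbits that combine the inner and outer dynamics.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we reprove the shadowing theorem behind the diffusion mechanism of Gidea, de la Llave and Seara \cite{GLS}. The setting is a diffeomorphism $f$ with a normally hyperbolic invariant manifold $\Lambda$ and a transverse family of homoclinic orbits. The scattering map $\sigma$ of \cite{DLS08} sends the asymptotic past of such an orbit to its asymptotic future. Each step of $\sigma$ takes infinite time, so it is not evident that a single orbit of $f$ can follow several steps.

We prove the following three results of \cite{GLS}.\footnote{The numbering of \cite{GLS} varies between versions. We follow the arXiv version in which the Shadowing Lemma for Orbits of the Scattering Map is Theorem 3.1.}

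(i) A finite orbit of one or several scattering maps is shadowed by a true orbit, provided that almost every nearby point of $\Lambda$ is recurrent. This is the main theorem, stated as Theorem~\ref{thm:main}.

(ii) If the scattering map is a small step along a vector field, then true orbits follow the integral curves of that field, under the same proviso. This is Theorem~\ref{thm:path}.

(iii) Infinite pseudo-orbits that alternate $\sigma$ with long enough stretches of $f_{\mid\Lambda}$ are shadowed. This is Corollary~\ref{cor:two}.

The proof of (i) goes as follows. After moving the orbit of $\sigma$ slightly, we may assume that all its points $x_i$ are recurrent. The points of phase space that will later pass near $x_{i+1},\dots,x_n$, in this order, form an open, backward invariant set. If such a set meets the unstable fiber of $x_i$, then it meets every disk that crosses $W^s(\Lambda)$ on the stable fiber of $x_i$, or of an iterate of $x_i$. The unstable fiber of $x_{i-1}$ and its iterates supply such disks, so we can descend from $i=n$ to $i=0$. The assertion about disks comes from one application of Brouwer's theorem to a product of balls. Sections~\ref{sec:pfmain} and~\ref{sec:pflem} contain the whole argument.

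The savings are these.
\begin{enumerate}
\item The proof of (i) does not pass through (iii). There are no thresholds depending on the past of the orbit, and no sets of points with prescribed return times.
\item The local analysis follows one orbit segment. We never show that the iterates of a disk remain graphs, or that their slopes are bounded or tend to zero.
\item No foliation is straightened. Each chart flattens one fiber and one manifold, so the local analysis needs only one derivative, and it needs neither bunching of the rates nor trivial bundles.
\item No invariant measure is used. Measure serves only to find one orbit of $\sigma$ made of recurrent points.
\end{enumerate}

We now place the argument among earlier ones. In \cite{GLS}, statement (i) is deduced from (iii) by an inductive construction of sets of positive measure. Statement (iii) is proved there twice: with correctly aligned windows in the coordinates of Pugh and Shub \cite{PS70}, and with nested balls. Both proofs quote the Lambda Lemma for normally hyperbolic manifolds. Gelfreich and Turaev \cite{GT17} obtain related results for two-dimensional cylinders by working in Fenichel's normal form. The recent paper \cite{ADGR26} shadows finite orbits of transition maps, with control of the travel times.

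The shortest earlier treatment that we know, and the closest to ours, is that of Gidea and Marco \cite{GM}. They simplify the shadowing process of \cite{GLS} for cylinders with one-dimensional fibers, by combining Poincar\'e recurrence with balls centered on unstable fibers. They take the inclination property as part of the definition of their cylinders, so a proof of (i) along those lines must be completed by a Lambda Lemma. The proofs of that lemma by Cresson and Wiggins \cite{CW15} and by Sabbagh \cite{Sab15} estimate the inclinations of iterated tangent vectors in straightening coordinates. Sabbagh also shadows chains of minimal sets. She observes that $C^0$ convergence is enough for this, and mentions fixed point methods as an alternative to her approach.

The global half of our proof is thus a compact form of Arnold's obstruction argument \cite{Arn64}, in the line of \cite{Sab15,GM}, and the use of recurrence comes from \cite{GLS}. The local half, Lemma~\ref{lem:key}, is a $C^0$ inclination lemma, and the main gain is its short proof. Prescribing part of the coordinates at each end of an orbit segment is Shilnikov's method \cite{Shi67}, which Deng \cite{Den89} used to prove Lambda Lemmas at an equilibrium. Exponential weights go back to Perron. What we add is a choice of charts and of two different weights for which the fixed point problem reduces to three one-line inequalities, whatever the slope of the initial disk.

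Section 2 fixes the setting, Section 3 states the results, and Section 4 proves them. The Appendix states the invariant manifold theorem in the form that we use.

\section{Background}

\subsection{Invariant manifolds and scattering maps}\label{sec:setting}

Let $f$ be a $C^1$ diffeomorphism of a Riemannian manifold $M$, and let $\Lambda$ be a normally hyperbolic invariant manifold. As in \cite{GLS}, either $\Lambda$ is compact or the data are uniform near $\Lambda$; see Appendix~\ref{app}. The manifolds $W^u(\Lambda)$ and $W^s(\Lambda)$ are the unions of the fibers $W^u(x)$ and $W^s(x)$, $x\in\Lambda$, which have dimensions $n_u$ and $n_s$ and satisfy $f(W^{u,s}(x))=W^{u,s}(f(x))$. The local fibers $W^{u,s}_\loc(x)$ are closed disks that vary continuously with $x$. Their radius depends only on $f$ and $\Lambda$, and is fixed in Section~\ref{sec:pflem}.

A \emph{crossing disk at} $p\in W^s(\Lambda)$ is an embedded $C^1$ disk $D$ of dimension $n_u$, with $p$ in its interior, such that $T_pM=T_pD\oplus T_pW^s(\Lambda)$.

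For $p\in W^u(\Lambda)\cap W^s(\Lambda)$, define $p^\pm\in\Lambda$ by $p\in W^u(p^-)\cap W^s(p^+)$. A \emph{homoclinic channel} is a manifold $\Gamma$ of transverse intersection of $W^u(\Lambda)$ and $W^s(\Lambda)$, transverse to the fibers inside each of them, on which the maps $p\mapsto p^\pm$ are $C^1$ diffeomorphisms onto open subsets of $\Lambda$. Its \emph{scattering map} is $\sigma(p^-)=p^+$. Since $T_pW^u(\Lambda)=T_pW^u(p^-)\oplus T_p\Gamma$ and $T_p\Gamma\subseteq T_pW^s(\Lambda)$, and symmetrically, we have
\begin{equation}\label{eq:trans}
T_pM=T_pW^u(p^-)\oplus T_pW^s(\Lambda)=T_pW^s(p^+)\oplus T_pW^u(\Lambda),\qquad p\in\Gamma.
\end{equation}

\subsection{The perturbative setting}\label{sec:pert}

For Theorem~\ref{thm:path} we consider maps $f_\eps$, $|\eps|<\eps_0$, with manifolds $\Lambda_\eps$ and scattering maps $\sigma_\eps$ as above. Here $\Lambda_0=B^d\times\mathbb{T}^d$, where $B^d$ is a ball or $\mathbb{R}^d$. We are given diffeomorphisms $\psi_\eps:\Lambda_0\to\Lambda_\eps$ that depend continuously on $\eps$ in the $C^1$ topology on compact sets, and we write
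\[
\tilde f_\eps=\psi_\eps^{-1}\circ f_\eps\circ\psi_\eps,\qquad
\tilde\sigma_\eps=\psi_\eps^{-1}\circ\sigma_\eps\circ\psi_\eps .
\]

\subsection{Recurrence}

For $x\in\Lambda$, let $\omega(x)$ be the set of limit points in $\Lambda$ of $f^k(x)$ as $k\to+\infty$. It is invariant under $f^{\pm1}$, and $\omega(f(x))=\omega(x)$. The point $x$ is \emph{recurrent} if $x\in\omega(x)$. The recurrent points form a Borel set $\mathcal R$.

\section{Main results}

\subsection{Shadowing of orbits of scattering maps}

The following statement contains \cite[Theorems 3.1 and 3.2]{GLS}.

\begin{thm}[Gidea--de la Llave--Seara]\label{thm:main}
Let $f$ and $\Lambda$ be as in Section~\ref{sec:setting}. Let $\sigma_0,\dots,\sigma_{n-1}$ be scattering maps, not necessarily distinct, each taking sets of positive measure to sets of positive measure. Suppose that the points $x_0$ and $x_{i+1}=\sigma_i(x_i)$, $0\le i<n$, lie in an open set $\mathcal U\subseteq\Lambda$ in which almost every point is recurrent.

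Then for every $\delta>0$ there are points $z_0,\dots,z_n\in M$ and integers $k_i>0$ such that
\[
z_{i+1}=f^{k_i}(z_i)\quad(0\le i<n),\qquad d(z_i,x_i)<\delta\quad(0\le i\le n).
\]
\end{thm}

The measure may be Lebesgue measure on $\Lambda$, in which case the condition on the $\sigma_i$ is automatic. It may also be any Borel measure that is positive on the neighborhoods of $x_0$. In particular it may be the invariant measure of \cite{GLS}, whose proof starts from the same positivity. We do not use invariance.

The theorem follows from a statement that mentions neither measures nor channels.

\begin{prop}[Chains of recurrent points]\label{prop:chain}
Let $y_0,\dots,y_n\in\Lambda$ be recurrent. Suppose that, for $1\le i\le n$, the fiber $W^u(y_{i-1})$ meets $W^s(\Lambda)$ transversally at a point $p_i\in W^s(y_i)$. Then, given open sets $N_i\subseteq M$ with $y_i\in N_i$, there are points $z_i\in N_i$ and integers $k_i>0$ with $z_{i+1}=f^{k_i}(z_i)$.
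\end{prop}

Both statements are proved in Section~\ref{sec:pfmain}.

\subsection{Shadowing of curves in nearly integrable systems}

The next statement contains \cite[Theorem 3.6]{GLS}, where the maps are symplectic and $X=J\nabla S$ is a Hamiltonian vector field.

\begin{thm}\label{thm:path}
In the setting of Section~\ref{sec:pert}, suppose that on an open set $U\subseteq\Lambda_0$
\[
\tilde\sigma_\eps=\mathrm{Id}+\mu X+R_\eps ,
\]
where $X$ is a $C^1$ vector field, $\mu=\mu(\eps)>0$ for $\eps\neq0$, and $\mu\to0$ and $\|R_\eps\|_{C^0}/\mu\to0$ as $\eps\to0$. Let $\gamma:[0,1]\to U$ be an integral curve of $X$. Suppose that its image has a neighborhood $\mathcal U\subseteq U$ in which almost every point is recurrent for $\tilde f_\eps$.

Then there are $\eps_1,K>0$ such that, for $0<|\eps|<\eps_1$ and $\delta>0$, some orbit $z_{i+1}=f_\eps^{k_i}(z_i)$, $k_i>0$, satisfies
\[
d\bigl(z_i,\psi_\eps(\gamma(i\mu))\bigr)<\delta+K\bigl(\mu+\|R_\eps\|_{C^0}/\mu\bigr),\qquad 0\le i\le n=\lfloor1/\mu\rfloor .
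\]
\end{thm}

The proof is in Section~\ref{sec:pfpath}; it uses the norm of $R_\eps$ only on a compact neighborhood of the curve. The results on drift of the actions, \cite[Corollary 3.7 and Theorem 4.1]{GLS}, are deduced there from this theorem, and we have nothing to change in that deduction.

\subsection{Orbits from a crossing disk to an unstable fiber}

All the hyperbolic analysis is in the following lemma, which does not involve recurrence.

\begin{lem}\label{lem:key}
Let $x\in\Lambda$, and let $D$ be a crossing disk at $p\in W^s(x)$. For every $\theta>0$ there is $k^*(\theta)$ such that, for all $k\ge k^*(\theta)$ and all $q\in W^u_\loc(f^k(x))$, some $z\in D$ satisfies
\begin{equation}\label{eq:land}
d(f^k(z),q)<\theta .
\end{equation}
Moreover, with constants $C>0$ and $b>1$ independent of $\theta$, $k$ and $q$,
\begin{equation}\label{eq:follow}
d(f^j(z),f^j(p))\le Cb^{j-k},\qquad 0\le j\le k .
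\end{equation}
\end{lem}

The proof is in Section~\ref{sec:pflem}. The two theorems need only \eqref{eq:land}. The estimate \eqref{eq:follow} comes with the construction, and in Section~\ref{sec:pfcor} we use it to recover \cite[Lemma 3.11]{GLS}.

\begin{cor}\label{cor:two}
Let $\Lambda$ be compact, and let $\sigma$ be the scattering map of a compact piece $\Gamma$ of a homoclinic channel. For every $\delta>0$ there are $n^*\in\N$ and functions $m_i^*:\N^{2i+1}\to\N$ with the following property. If a sequence in $\Lambda$ satisfies, for all $i\ge0$,
\[
y_{i+1}=f^{m_i}\circ\sigma\circ f^{n_i}(y_i),\qquad n_i\ge n^*,\qquad m_i\ge m_i^*(n_0,\dots,n_i,m_0,\dots,m_{i-1}),
\]
then some orbit $z_{i+1}=f^{m_i+n_i}(z_i)$ has $d(z_i,y_i)<\delta$ for all $i\ge0$.
\end{cor}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:main} and Proposition~\ref{prop:chain}}\label{sec:pfmain}

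\subsubsection{Reduction to recurrent points}
Choose an open neighborhood $B_0$ of $x_0$ in $\Lambda$ so small that the sets $B_{i+1}=\sigma_i(B_i)$ are defined, and each $B_i$ lies in $\mathcal U$ and in the open ball $N_i\subseteq M$ of radius $\delta$ about $x_i$. Put
\[
Y_0=B_0\cap\mathcal R,\qquad Y_{i+1}=\sigma_i(Y_i)\cap\mathcal R .
\]
By induction each $Y_i\subseteq B_i$ has positive measure, so $Y_n\ne\emptyset$. A point of $Y_n$ is the end of a sequence $y_{i+1}=\sigma_i(y_i)$ of recurrent points $y_i\in N_i$. By \eqref{eq:trans}, this sequence satisfies the hypothesis of Proposition~\ref{prop:chain}. It remains to prove the proposition.

\subsubsection{The obstruction property}
We claim:
\begin{itemize}
\item[$(*)$] \emph{Let $D$ be a crossing disk at a point of $W^s(x)$, and let $y\in\omega(x)$. If an open set $V\subseteq M$ with $f^{-1}(V)\subseteq V$ meets $W^u(y)$, then it meets $D$.}
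\end{itemize}
Replacing $y$ by a backward iterate, we may assume that $V$ contains a ball of some radius $2\theta$ about a point of $W^u_\loc(y)$. Since $y\in\omega(x)$ and the local fibers vary continuously, for arbitrarily large $k$ there is $q\in W^u_\loc(f^k(x))$ within $\theta$ of that point. Lemma~\ref{lem:key} gives $z\in D$ with $f^k(z)\in V$. Hence $z\in V$.

\subsubsection{Descent along the chain}
Define open, backward invariant sets by
\[
V_{n+1}=M,\qquad V_i=\bigcup_{k\ge1}f^{-k}(N_i\cap V_{i+1}),\quad i=n,\dots,1 .
\]
Any $z_0\in N_0\cap V_1$ has the required itinerary, so we must show that this set is not empty.

We first show that $V_{i+1}$ meets $W^u(y_i)$ for $i=n,\dots,0$. This is trivial for $i=n$. Suppose that it holds for some $i\ge1$. As $p_i\in W^s(y_i)$ and $y_i$ is recurrent, $f^m(p_i)\in N_i$ for some $m\ge1$. Take a small disk
\[
D\subseteq N_i\cap f^m(W^u(y_{i-1}))
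\]
around $f^m(p_i)$. It is a crossing disk at a point of $W^s(f^m(y_i))$, and $y_i\in\omega(f^m(y_i))$. By $(*)$ it meets $V_{i+1}$. Therefore $V_i$ meets $f^{-m}(D)\subseteq W^u(y_{i-1})$, which completes the induction.

In particular, $V_1$ meets $W^u(y_0)$. Applying $(*)$ with $x=y=y_0$ to a disk $D\subseteq N_0\cap W^u_\loc(y_0)$ around $y_0$, we obtain $N_0\cap V_1\ne\emptyset$. \qed

\subsection{Proof of Theorem~\ref{thm:path}}\label{sec:pfpath}

As in \cite{GLS}, we use the error bound for Euler's method. Choose $\rho>0$ so that the closed $\rho$-neighborhood $Q$ of $\gamma([0,1])$ is a compact subset of the interior of $\mathcal U$. Let $L$ bound $|\gamma''|$ and the Lipschitz constants on $Q$ of $X$ and of $\psi_\eps$, for small $\eps$. Put $\tilde x_i=\tilde\sigma_\eps^i(\gamma(0))$ and $e_i=d(\tilde x_i,\gamma(i\mu))$. Then $e_0=0$, and as long as $e_i\le\rho$ and $i<n$,
\[
e_{i+1}\le(1+L\mu)e_i+L\mu^2+\|R_\eps\|_{C^0}.
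\]
Since $n\mu\le1$, this gives $e_i\le \mathrm e^L(L\mu+\|R_\eps\|_{C^0}/\mu)$. For small $\eps$ the right side is less than $\rho$, so the bound holds for all $i\le n$. Now apply Theorem~\ref{thm:main}, with Lebesgue measure, to the orbit $x_i=\psi_\eps(\tilde x_i)$ of $\sigma_\eps$, and take $K=L(L+1)\mathrm e^L$. \qed

\subsection{Proof of Lemma~\ref{lem:key}}\label{sec:pflem}

\subsubsection{Charts}
We use the notation of Appendix~\ref{app}. Write vectors of $T_xM=E^u_x\oplus E^{cs}_x$ as $\xi=(u,w)$, with $|\xi|=\max(|u|,|w|)$. The maps
\[
\chi_x(u,w)=\exp_x\bigl(u+g_x(u)+w+h_x(w)\bigr),\qquad x\in\Lambda,
\]
are uniformly Lipschitz charts of uniform size, with $D\chi_x(0)=\mathrm{Id}$. The axis $w=0$ parametrizes $W^u(x)$ near $x$, and the axis $u=0$ parametrizes $W^s(\Lambda)$ near $x$. Hence $F_x=\chi_{f(x)}^{-1}\circ f\circ\chi_x$ preserves both axes, and we can write
\[
F_x(u,w)=\bigl(A_x(u,w)\,u,\;G_x(u,w)\bigr),\qquad G_x(u,0)=0,
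\]
where $A_x(u,w)=\int_0^1\partial_uF^u_x(tu,w)\,dt$ and $F_x^u$ is the first component of $F_x$.

With $\eta,\kappa$ as in \eqref{eq:rates}, fix rates
\[
1\le\eta<a<b<c<\kappa .
\]
As $\xi\to0$, $DF_x(\xi)$ tends to the block diagonal map $Df(x)$, uniformly in $x$. So there is $r>0$ such that, for all $x\in\Lambda$ and $|\xi|,|\xi'|\le2r$,
\begin{equation}\label{eq:est}
\|A_x(\xi)^{-1}\|\le c^{-1},\qquad |G_x(\xi)-G_x(\xi')|\le a|\xi-\xi'| .
\end{equation}
We take $W^u_\loc(x)=\{\chi_x(v,0):|v|\le r\}$. From now on a subscript $j$ on $\chi$, $A$ or $G$ stands for the base point $f^j(x)$.

\subsubsection{The fixed point}
Replacing $D,p,x$ by a fixed forward iterate affects only $k^*$ and $C$. We may therefore assume that
\[
f^j(p)=\chi_j(0,\bar w_j),\qquad |\bar w_j|\le r\ \text{ for all } j\ge0,\qquad \bar w_j\to0 .
\]
By transversality, $D$ contains a graph $\{\chi_0(u,\phi(u)):|u|\le s\}$, where $s>0$, $\phi(0)=\bar w_0$, and $\phi$ has some Lipschitz constant $L$. Let $k$ be so large that $rc^{-k}\le s$ and $Lc^{-k}\le b^{-k}$, and let $q=\chi_k(v,0)$ with $|v|\le r$.

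Let $\mathcal B$ be the set of sequences $(u_j,w_j)\in T_{f^j(x)}M$, $0\le j\le k$, such that
\begin{equation}\label{eq:box}
|u_j|\le rc^{j-k},\qquad |w_j-\bar w_j|\le rb^{j-k}.
\end{equation}
This is a finite product of closed balls, and \eqref{eq:est} applies to each $(u_j,w_j)$. Define a continuous map $(u_j,w_j)\mapsto(u_j',w_j')$ on $\mathcal B$ by
\begin{align*}
u_k'&=v, & u_j'&=A_j(u_j,w_j)^{-1}u_{j+1},\\
w_0'&=\phi(u_0), & w_{j+1}'&=G_j(u_j,w_j),\qquad\qquad 0\le j<k .
\end{align*}
Since $\bar w_{j+1}=G_j(0,\bar w_j)$ and $c^{j-k}\le b^{j-k}$, we have
\begin{align*}
|u_j'|&\le c^{-1}\,rc^{j+1-k}=rc^{j-k},\\
|w_0'-\bar w_0|&\le Lrc^{-k}\le rb^{-k},\\
|w_{j+1}'-\bar w_{j+1}|&\le a\,rb^{j-k}\le rb^{j+1-k}.
\end{align*}
Thus $\mathcal B$ is mapped into itself, and Brouwer's theorem gives a fixed point. The fixed point equations say that $z=\chi_0(u_0,w_0)$ lies in $D$, that $f^j(z)=\chi_j(u_j,w_j)$, and that $u_k=v$. The bounds \eqref{eq:box} give \eqref{eq:follow}.

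\subsubsection{The end point}
We have $f^k(z)=\chi_k(v,w_k)$ and $q=\chi_k(v,0)$, so \eqref{eq:land} follows once $w_k$ is small. From \eqref{eq:est} and $G_j(u_j,0)=0$ we get $|w_{j+1}|\le a|w_j|$. Hence, by \eqref{eq:box}, for $0\le\ell\le k$,
\[
|w_k|\le a^\ell|w_{k-\ell}|\le r(a/b)^\ell+a^\ell|\bar w_{k-\ell}| .
\]
Fix $\ell$ so that the first term is as small as we wish. The second term then tends to $0$ as $k\to\infty$, independently of $q$. \qed

\begin{rem}
The gap $b<c$ absorbs the slope $L$ of the disk, which is why its tangent planes never have to be iterated. The gap $a<b$ removes the error in the center and stable directions at time~$k$.
\end{rem}

\subsection{Proof of Corollary~\ref{cor:two}}\label{sec:pfcor}

\subsubsection{Choice of $n^*$ and $m_i^*$}
We may assume that the closed $\delta$-neighborhood of $\Lambda$ is compact. For $p\in\Gamma$, let $D_p\subseteq W^s(p^+)$ be the disk of a small fixed radius around $p$. By \eqref{eq:trans} it is a crossing disk for $f^{-1}$, and we apply Lemma~\ref{lem:key} to $f^{-1}$. In the proof of the lemma, $k^*$ and $C$ depend on the disk only through the preliminary iterates, the numbers $s$ and $L$, and the decay of $\bar w_j$. By compactness they can be chosen independently of $p\in\Gamma$.

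Choose $N$ and $n^*$ so that, for all $p\in\Gamma$ and $n\ge n^*$,
\[
f^N(D_p)\subseteq W^s_\loc(f^N(p^+)),\qquad d(f^{-n}(p),f^{-n}(p^-))<\delta/3 .
\]
Put $t_i=\sum_{l<i}(n_l+m_l)$ and $T_i=t_i+n_i+N$. Choose $\theta_i>0$ so that, if $q$ lies in the compact set $\bigcup_xW^s_\loc(x)$ and $d(q,q')<\theta_i$, then
\begin{equation}\label{eq:theta}
d(f^{-t}(q),f^{-t}(q'))<2^{-i-1}\delta/3,\qquad 0\le t\le T_i .
\end{equation}
Finally, choose $m_i^*\ge N+k^*(\theta_i)$ with $Cb^{N-m_i^*}<\delta/3$. This number depends on the pseudo-orbit only through $n_0,\dots,n_i,m_0,\dots,m_{i-1}$.

\subsubsection{Construction of the orbit}
Let $p_i\in\Gamma$ be given by $p_i^-=f^{n_i}(y_i)$, and set $\zeta_0=p_0$. Given $\zeta_i\in D_{p_i}$, let $k=m_i+n_{i+1}-N$. The point $f^N(\zeta_i)$ lies in the local stable fiber of $f^N(p_i^+)=f^{-k}(p_{i+1}^-)$. So the lemma gives $\zeta_{i+1}\in D_{p_{i+1}}$ with
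\[
d\bigl(f^{-k}(\zeta_{i+1}),f^N(\zeta_i)\bigr)<\theta_i,\qquad
d\bigl(f^{-n_{i+1}}(\zeta_{i+1}),f^{-n_{i+1}}(p_{i+1})\bigr)\le Cb^{N-m_i}<\delta/3 .
\]
Put $o_i=f^{-t_i-n_i}(\zeta_i)$. The second inequality and the choice of $n^*$ give $d(f^{t_i}(o_i),y_i)<2\delta/3$ for all $i$. The first says that $d(f^{T_i}(o_{i+1}),f^{T_i}(o_i))<\theta_i$. By \eqref{eq:theta}, the orbits of $o_i$ and $o_{i+1}$ are then $2^{-i-1}\delta/3$-close at all times from $0$ to $T_i$. Summing these errors, we find that $o_i$ converges to a point $z_0$ with $d(f^{t_i}(z_0),f^{t_i}(o_i))\le\delta/3$ for all $i$. The points $z_i=f^{t_i}(z_0)$ have the required properties. \qed

\appendix
\section{The invariant manifold theorem}\label{app}

A submanifold $\Lambda=f(\Lambda)$ is \emph{normally hyperbolic} if there is a continuous $Df$-invariant splitting $T_\Lambda M=E^u\oplus T\Lambda\oplus E^s$ in which $E^u$ is expanded and $E^s$ is contracted, at exponential rates strictly stronger than those on $T\Lambda$. Put $E^{cs}=T\Lambda\oplus E^s$. In adapted norms there are constants $1\le\eta<\kappa$ with
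\begin{equation}\label{eq:rates}
\|Df_{\mid E^{cs}_x}\|\le\eta,\qquad \|(Df_{\mid E^u_x})^{-1}\|\le\kappa^{-1},\qquad x\in\Lambda .
\end{equation}
Analogous bounds hold for $f^{-1}$, with $u$ and $s$ exchanged.

When $\Lambda$ is not compact, uniformity has its usual meaning. The charts $\exp_x$, $x\in\Lambda$, have uniform size and distortion, the derivatives of $f^{\pm1}$ in these charts are bounded and equicontinuous, and the projections of the splitting are bounded. When $\Lambda$ has a boundary, $W^{s,u}(\Lambda)$ refer near the boundary to a locally invariant extension of $\Lambda$.

The following is the standard description of the local invariant manifolds \cite{Fen74,HPS77}; see also \cite{BLZ08} for the non-compact case. It says nothing about orbits outside $W^u(\Lambda)\cup W^s(\Lambda)$.

\begin{thm}
For $x\in\Lambda$ there are $C^1$ maps $g_x$ from $E^u_x$ to $E^{cs}_x$ and $h_x$ from $E^{cs}_x$ to $E^u_x$, defined on balls of a uniform radius about $0$ and depending continuously on $x$ in the $C^1$ topology, with the following properties.
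\begin{enumerate}
\item Both maps vanish at $0$, and $Dg_x(u)\to0$, $Dh_x(w)\to0$ as $u,w\to0$, uniformly in $x$.
\item The disks $P^u_x=\exp_x(\operatorname{graph}g_x)$ and $P^{cs}_x=\exp_x(\operatorname{graph}h_x)$ are neighborhoods of $x$ in the immersed manifolds $W^u(x)$ and $W^s(\Lambda)$, respectively. Their parts within a uniform distance of $x$ are mapped by $f$ into $P^u_{f(x)}$ and $P^{cs}_{f(x)}$.
\item If $q\in W^u(x)$, then $d(f^{-j}(q),f^{-j}(x))\to0$ as $j\to+\infty$, and $f^{-j}(q)\in P^u_{f^{-j}(x)}$ for large $j$. If $p\in W^s(x)$, then $d(f^j(p),f^j(x))\to0$, and $f^j(p)\in P^{cs}_{f^j(x)}$ for large $j$. These statements are uniform on compact subsets of $W^u(\Lambda)$ and $W^s(\Lambda)$.
\end{enumerate}
The same holds for $f^{-1}$, with $u$ and $s$ exchanged.
\end{thm}

\begin{thebibliography}{ADGR26}

\bibitem[ADGR26]{ADGR26}
R.~L. Anderson, A.~Delshams, M.~Gidea, and P.~Roldan.
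Effective shadowing of transition maps for a Hamiltonian saddle-center-center equilibrium.
arXiv:2610.16404, 2026.

\bibitem[Arn64]{Arn64}
V.~I. Arnold.
Instability of dynamical systems with several degrees of freedom.
{\em Soviet Math. Dokl.}, 5:581--585, 1964.

\bibitem[BLZ08]{BLZ08}
P.~W. Bates, K.~Lu, and C.~Zeng.
Approximately invariant manifolds and global dynamics of spike states.
{\em Invent. Math.}, 174:355--433, 2008.

\bibitem[CW15]{CW15}
J.~Cresson and S.~Wiggins.
A $\lambda$-lemma for normally hyperbolic invariant manifolds.
{\em Regul. Chaotic Dyn.}, 20:94--108, 2015.

\bibitem[Den89]{Den89}
B.~Deng.
The \v{S}il'nikov problem, exponential expansion, strong $\lambda$-lemma, $C^1$-linearization, and homoclinic bifurcation.
{\em J. Differential Equations}, 79:189--231, 1989.

\bibitem[DLS08]{DLS08}
A.~Delshams, R.~de~la Llave, and T.~M. Seara.
Geometric properties of the scattering map of a normally hyperbolic invariant manifold.
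{\em Adv. Math.}, 217:1096--1153, 2008.

\bibitem[Fen74]{Fen74}
N.~Fenichel.
Asymptotic stability with rate conditions.
{\em Indiana Univ. Math. J.}, 23:1109--1137, 1974.

\bibitem[GLS20]{GLS}
M.~Gidea, R.~de~la Llave, and T.~M. Seara.
A general mechanism of diffusion in Hamiltonian systems: qualitative results.
{\em Comm. Pure Appl. Math.}, 73:150--209, 2020. arXiv:1405.0866.

\bibitem[GM17]{GM}
M.~Gidea and J.-P. Marco.
Diffusing orbits along chains of cylinders.
arXiv:1708.08314.

\bibitem[GT17]{GT17}
V.~Gelfreich and D.~Turaev.
Arnold diffusion in a priori chaotic symplectic maps.
{\em Comm. Math. Phys.}, 353:507--547, 2017.

\bibitem[HPS77]{HPS77}
M.~W. Hirsch, C.~C. Pugh, and M.~Shub.
{\em Invariant manifolds}. Lecture Notes in Math. 583, Springer, 1977.

\bibitem[PS70]{PS70}
C.~Pugh and M.~Shub.
Linearization of normally hyperbolic diffeomorphisms and flows.
{\em Invent. Math.}, 10:187--198, 1970.

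\bibitem[Sab15]{Sab15}
L.~Sabbagh.
An inclination lemma for normally hyperbolic manifolds with an application to diffusion.
{\em Ergodic Theory Dynam. Systems}, 35:2269--2291, 2015.

\bibitem[Shi67]{Shi67}
L.~P. Shilnikov.
On a Poincar\'e--Birkhoff problem.
{\em Math. USSR-Sb.}, 3:353--371, 1967.

\end{thebibliography}
\end{document}
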